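\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\caO}{\mathcal{O}}
\newcommand{\Var}{\operatorname{Var}}

\title[Limit laws for the LME recursion]{Limit laws and the freezing transition for the Levitov-Mirlin-Evers recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Levitov-Mirlin-Evers recursion is a renormalization group model for the inverse participation ratios $P_n(q)$ of critical power law random band matrices. Fyodorov, Kupiainen and Webb proved that $P_n(q)/\E P_n(q)$ converges in law for $\frac12<q<1$. Under the same assumptions we obtain a non-degenerate limit law for every $q>0$ other than the trivial index $q=1$. In particular we prove convergence up to the critical index $q_c$, find the normalization at $q_c$, and prove the conjectured freezing transition above $q_c$, together with convergence of the largest components. We also prove their conjectures on the tail and the negative moments of the limit, and show that for $q=2$ the limit is the reciprocal of a chi-squared variable with three degrees of freedom. The main tool is a coupling with a homogeneous fragmentation.
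\end{abstract}

\maketitle

\section{Introduction}

This paper determines the asymptotic behavior of the Levitov-Mirlin-Evers (LME) recursion
$$
P_{n+1}(q)\stackrel{d}{=}(\sin^2\theta_n)^qP_n^{(1)}(q)+(\cos^2\theta_n)^qP_n^{(2)}(q),\qquad P_1(q)=1 .
$$
Mirlin and Evers \cite{em} derived it, following Levitov \cite{lev1,lev2}, as an approximation for the inverse participation ratios of a critical band matrix with a small coupling constant $b$. On non-rigorous grounds they predicted a scale invariant distribution with a power law tail, and a change in the typical exponent at $q_c\approx2.4056$. Fyodorov and Giraud \cite{fg} later argued that the largest components of the eigenvectors scale like the extremes of a branching random walk.

\vspace{0.3cm}

The rigorous study was begun by Fyodorov, Kupiainen and Webb \cite{fkw}. They showed that $\Pi_n(q)=P_n(q)/\E P_n(q)$ has a bounded moment of some order above one for $\frac12<q<q_c$ and tends to zero for $q>q_c$. Their main theorem, proved by the method of moments, is that $\Pi_n(q)$ converges in law for $\frac12<q<1$. They left open the convergence for $1<q<q_c$, the behavior at and above $q_c$, and the tail and negative moments of the limit. We know of no later progress on these questions, and we answer them here for every $b>0$. The limit theorems are summarized below; $T$ is the explicit function \eqref{eq:T}.

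\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{lll}
range & normalized quantity & limit\\ \hline
$0<q\le\frac14$ & $(\Pi_n(q)-A_n)/B_n$ & Gaussian\\
$\frac14<q\le\frac12$ & $(\Pi_n(q)-A_n)/B_n$ & stable of index $\frac1{2q}$\\
$\frac12<q<q_c$ & $\Pi_n(q)$ & $W(q)$\\
$q=q_c$ & $\sqrt{b\log n}\;\Pi_n(q_c)$ & $\sqrt{2/(\pi|T''(q_c)|)}\,D$\\
$q>q_c$ & $n^{bqT'(q_c)}(b\log n)^{\frac{3q}{2q_c}}P_n(q)$ & $L_{q_c/q}(c(q)D)$
\end{tabular}
\end{center}

\noindent Here $W(q)$ and $D$ are positive random variables whose laws do not depend on $b$, and $L_\alpha$ is an independent stable subordinator of index $\alpha$. For $q>\frac12$ the convergence is joint in $q$, and it extends to the largest component, which corresponds to $q=\infty$.

\vspace{0.3cm}

We compare the recursion with a homogeneous fragmentation run for the time $b\log n$, a time scale which already appears in the kinetic equation of \cite{em}. For such fragmentations the asymptotics are known from Bertoin \cite{ber03}, Bertoin and Rouault \cite{br}, Kyprianou and Madaule \cite{km}, Kyprianou, Lane and M\"orters \cite{klm} and Dadoun \cite{dad}. Time homogeneous kinetic equations with a finite collision rate have the same three regimes \cite{bl,bbm,bkm}. We use the theorems of A\"id\'ekon \cite{aid}, A\"id\'ekon and Shi \cite{as} and Madaule \cite{mad} on branching random walks as inputs. The form of the frozen limit is the one found for those walks in \cite{brv}.

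These results do not apply directly, because the LME recursion is inhomogeneous and its first steps, which act on the leaves of the tree, are not close to the fragmentation. For $q\ge q_c$ a first moment comparison also loses a power of $\log n$. We replace the steps one at a time, as in Lindeberg's method, and estimate the errors in a moment of order slightly below one. This gives a bound which is uniform in $n$.

\vspace{0.3cm}

Section 2 defines the model and Section 3 collects what we need on fragmentations. The coupling is built in Section 4. Sections 5, 6 and 7 treat $\frac12<q<q_c$, $q=q_c$ and $q>q_c$, and Section 8 treats $q\le\frac12$. Section 9 studies the limit laws, and Section 10 lists some remaining questions.

\section{The model}

Fix $b>0$. As in \cite{fkw}, the angle $\theta_n$ has the probability density $\frac bn\chi_{b/n}(\theta)(\sin2\theta)^{-2}$ on $[-\frac\pi4,\frac\pi4]$, where the functions $\chi_\epsilon\ge0$ satisfy
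\begin{equation}\label{eq:chi}
\chi_\epsilon(\theta)\le C(\theta/\epsilon)^2,\qquad|\chi_\epsilon(\theta)-1|\le C\epsilon/|\theta| .
\end{equation}
We assume nothing else. Constants may depend on $b$, $\chi$ and the exponents under consideration. Put $s_n=\sin^2\theta_n$. It is convenient to treat all $q$ at once.

\begin{definition}
Let $m_1=(1,0,0,\dots)$. The sequence $m_{n+1}$ consists of the entries of $s_nm_n^{(1)}$ and $(1-s_n)m_n^{(2)}$ ranked in decreasing order, where $m_n^{(1)},m_n^{(2)}$ are copies of $m_n$ and $s_n,m_n^{(1)},m_n^{(2)}$ are independent. We set
$$
P_n(q)=\sum_im_{n,i}^q,\qquad\Pi_n(q)=\frac{P_n(q)}{\E P_n(q)},\qquad M_n=m_{n,1}.
$$
\end{definition}

For each $q$, $P_n(q)$ solves the LME recursion. The entries of $m_n$ sum to one and model the squared components of an eigenvector.

The image of $(\sin2\theta)^{-2}d\theta$ under $\theta\mapsto\sin^2\theta$ is the measure
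$$
\nu(ds)=\frac{ds}{4(s(1-s))^{3/2}}\ \text{ on }(0,\tfrac12],\qquad\bar\nu(s):=\nu((s,\tfrac12])=\frac{1-2s}{2\sqrt{s(1-s)}}.
$$
Write $t_k=b\log k$ and $h_k=t_{k+1}-t_k$. The bounds \eqref{eq:chi} give $|\chi_\epsilon(\theta)-1|\le C\min(1,\epsilon/|\theta|)$, and $b/k=h_k(1+\caO(1/k))$. Therefore
\begin{equation}\label{eq:density}
\Prob(s_k\in ds)=h_kg_k(s)\nu(ds),\qquad|g_k(s)-1|\le C\min(1,h_ks^{-1/2}).
\end{equation}
For $q>\frac12$ let, as in \cite{em,fkw},
\begin{equation}\label{eq:T}
T(q)=\int(1-s^q-(1-s)^q)\,\nu(ds)=\frac{\sqrt\pi}{2}\frac{\Gamma(q-\frac12)}{\Gamma(q-1)}.
\end{equation}
This function is increasing and strictly concave, and $T(1)=0$. We have $T(2)/2=T(3)/3=\int s(1-s)\nu(ds)$. Thus the strictly decreasing function $qT'(q)-T(q)$ has a unique zero $q_c$, and $2<q_c<3$. We write
$$
v=T'(q_c)=T(q_c)/q_c .
$$
For $\frac12<q<q_c$ the set $\{p>1:T(pq)>pT(q)\}$ is an interval $(1,p^*(q))$. Here $p^*(q)=\infty$ exactly when $q\le1$, and $p^*(2)=\frac32$. We use one result of \cite[Section 4]{fkw}.

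\begin{proposition}[\cite{fkw}]\label{pr:fkw}
If $\frac12<q<q_c$ and $1<p<p^*(q)$, then $\sup_n\E\,\Pi_n(q)^p<\infty$.
\end{proposition}

For two non-negative families with the same index set let
$$
d_p(x,y)=\sum_i|x_i^p-y_i^p| .
$$
Ranking both families does not increase $d_p$. For $p\ge1$ we have $\|x-y\|_p^p\le d_p(x,y)$, and we write $\ell^p_\downarrow$ for the complete separable space of non-negative non-increasing sequences in $\ell^p$.

\section{Some background on fragmentations and branching random walks}

Let $X(t)=(X_1(t)\ge X_2(t)\ge\dots)$ be the homogeneous fragmentation without erosion which starts from a unit mass and in which a mass $x$ splits into $sx$ and $(1-s)x$ at rate $\nu(ds)$; see \cite[Chapter 3]{ber}. Let $(\F_t)$ be its filtration, including the genealogy. The total mass is always one, and given $\F_t$ the fragments evolve as independent rescaled copies of $X$. For $p>\frac12$,
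$$
Z_t(p):=\sum_iX_i(t)^p\quad\text{satisfies}\quad\E Z_t(p)=e^{-tT(p)}.
$$
Hence $W_t(p)=e^{tT(p)}Z_t(p)$ is a martingale with mean one.

Following the larger piece at each split gives the standard Poissonian description \cite{ber,ber17}. Let $(\tau_j,\xi_j)$ be the atoms of a Poisson process with intensity $dt\otimes\nu$, and let $X^{(j)}$ be independent copies of $X$. Then the fragments at time $t$ are
\begin{equation}\label{eq:poisson}
R(t)=\prod_{\tau_j\le t}(1-\xi_j)\quad\text{and}\quad\xi_jR(\tau_j-)X_i^{(j)}(t-\tau_j),\quad\tau_j\le t,\ i\ge1 .
\end{equation}
For every real $p$ we have $\E R(t)^p=\exp(-t\int(1-(1-s)^p)\nu(ds))<\infty$. Since $X_1\ge R$, it follows that for $p>\frac12$ and $u$ in a bounded interval,
\begin{equation}\label{eq:short}
\E\,d_p(X(u),X(0))=\E Z_u(p)+1-2\E X_1(u)^p\le Cu .
\end{equation}

We shall apply the following known results to $X$ sampled at discrete times, as in \cite{br}. They hold under weaker moment assumptions than we state.

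\begin{theorem}[\cite{aid,as,bk,bm,mad}]\label{th:brw}
Let $(V(u))$ be a supercritical non-lattice branching random walk which never dies out, with possibly infinitely many children. Assume that, with sums over the first generation,
$$
\E\sum e^{-V}=1,\qquad\E\sum Ve^{-V}=0,\qquad\sigma^2:=\E\sum V^2e^{-V}\in(0,\infty),
$$
and that $\sum(1+V_+)e^{-V}$ is bounded. Then the following hold, with sums over generation $\ell$.
\begin{itemize}
\item[(a)] $\sum Ve^{-V}\to D_\infty\in(0,\infty)$ almost surely, and $\sqrt\ell\sum e^{-V}\to\sqrt{2/(\pi\sigma^2)}\,D_\infty$ in probability.
\item[(b)] For $y\ge0$, the event $E_y=\{\inf_uV(u)\ge-y\}$ has probability at least $1-e^{-y}$, and $\E[\mathbf 1_{E_y}\sum(\sqrt\ell+|V|)e^{-V}]\le C(1+y)$.
\item[(c)] For $\beta>1$, $y\ge1$ and $\ell\ge2$,
$$
\Prob\Big(\ell^{3\beta/2}\sum e^{-\beta V}\ge e^{\beta y}\Big)\le C_\beta(1+y)e^{-y}.
$$
\item[(d)] The point process $\sum\delta_{V-\frac32\log\ell+\log D_\infty}$ converges in law for the vague topology, jointly with $D_\infty$, to a non-zero point process independent of $D_\infty$. The limit is a Poisson process of intensity $ce^xdx$ whose atoms are decorated by i.i.d.\ point processes.
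\end{itemize}
\end{theorem}

Part (b) is the many-to-one formula combined with the random walk estimates in \cite[Sections 2.1 and 3.1]{aid} and \cite[Lemma 2.3]{as}. Parts (c) and (d) are Proposition 2.1 and Theorem 1.1 of \cite{mad}.

\vspace{0.3cm}

Set
$$
V_i(t)=-q_c(\log X_i(t)+vt),\qquad a(t)=e^{vt}(1+t)^{3/(2q_c)} .
$$
For each $h>0$ the process $(V_i(\ell h))$ satisfies the assumptions of Theorem \ref{th:brw}, with $\sigma^2=hq_c^2|T''(q_c)|$. Indeed, the three expectations follow by differentiating $\E Z_h(p)=e^{-hT(p)}$ at $p=q_c$. The boundedness follows from $\sum_iX_i=1$ and $q_c>1$. The walk is non-lattice because $R(h)$ has no atoms, $\nu$ being infinite. We define $D=D_\infty/q_c$, so that along the integers
\begin{equation}\label{eq:SH}
\sum_iV_i(\ell)e^{-V_i(\ell)}\to q_cD,\qquad\sqrt\ell\,W_\ell(q_c)\to\sqrt{\frac{2}{\pi|T''(q_c)|}}\,D
\end{equation}
in probability. From now on we fix
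$$
r=\tfrac9{10}.
$$

\begin{lemma}\label{le:mom}
Let $N_t=\sum_i(\sqrt{1+t}+|V_i(t)|)e^{-V_i(t)}$. Then $\sup_{t\ge0}\E N_t^r<\infty$. For $p>q_c$ the family $a(t)^pZ_t(p)$, $t\ge0$, is tight, and if $p<q_c/r$ its moments of order $r$ are bounded.
\end{lemma}

\begin{proof}
For integer $t$ and $x\ge1$, Theorem \ref{th:brw}(b) with $y=\log x$ gives $\Prob(N_t>x)\le C(1+\log x)/x$. For other $t$ we use $\E[N_t|\F_{\lfloor t\rfloor}]\le CN_{\lfloor t\rfloor}$ and Jensen's inequality. The remaining claims follow from Theorem \ref{th:brw}(c) with $\beta=p/q_c$, since $Z_t(p)$ is non-increasing in $t$.
\end{proof}

For an integer $u$, let $D^{(i)}$ be the copy of $D$ built from the descendants of the $i$th fragment at time $u$. Then
\begin{equation}\label{eq:fixD}
D=\sum_ie^{-V_i(u)}D^{(i)} .
\end{equation}
To see this, let $\ell\to\infty$ in $\sqrt\ell\,W_{u+\ell}(q_c)=\sum_ie^{-V_i(u)}\sqrt\ell\,W^{(i)}_\ell(q_c)$. The terms with $i>I$ have conditional $r$th moment at most $C\sum_{i>I}e^{-rV_i(u)}$, which tends to zero with $I$ because $rq_c>1$.

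\begin{definition}
A random ranked sequence $\Lambda$ is $q_c$-stable if, for every $x\in(0,1)$ and independent copies $\Lambda',\Lambda''$, the ranked union of $x^{1/q_c}\Lambda'$ and $(1-x)^{1/q_c}\Lambda''$ has the law of $\Lambda$.

Random elements $Y_t$ of $\ell^p_\downarrow$ converge to $Y$ jointly with $X$ if $\E[G\Phi(Y_t)]\to\E[G\Phi(Y)]$ for all bounded continuous $\Phi$ and all bounded $\F_\infty$-measurable $G$.
\end{definition}

The second notion is equivalent to convergence in law of $(Y_t,\Xi)$ to $(Y,\Xi)$ for every $\F_\infty$-measurable random vector $\Xi$. We need Theorem \ref{th:brw}(d) in this form and in continuous time.

\begin{lemma}\label{le:ext}
There is a non-zero $q_c$-stable sequence $\Lambda^0$, independent of $\F_\infty$, such that for every $p>q_c$, $a(t)X(t)\to D^{1/q_c}\Lambda^0$ in $\ell^p_\downarrow$ jointly with $X$ as $t\to\infty$.
\end{lemma}

\begin{proof}
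For $q_c<p'<p$, bounded subsets of $\ell^{p'}_\downarrow$ are relatively compact in $\ell^p_\downarrow$. So $a(t)X(t)$ is tight by Lemma \ref{le:mom}. The map $x\mapsto\sum_{x_i>0}\delta_{-q_c\log x_i}$ is continuous and injective on $\ell^p_\downarrow$. Theorem \ref{th:brw}(d) therefore gives convergence in law to $D^{1/q_c}\Lambda^0$ along $t\in2^{-j}\N$, for each $j$. The limit is the same for all $j$, since these sets contain $\N$. By \eqref{eq:short},
$$
\E[d_p(X(t+u),X(t))|\F_t]\le CuZ_t(p),\qquad0\le u\le1 .
$$
Using tightness of $a(t)^pZ_t(p)$ and letting $j\to\infty$, we obtain convergence in law along the reals.

Let $f\ge0$ be continuous with compact support in $(0,\infty)$. The Poisson structure shows that $\Lambda^0$ is $q_c$-stable and that $\E\exp(-\sum_if(c\Lambda^0_i))=\exp(-c^{q_c}\rho)$ for all $c>0$, with $\rho=\rho(f)$. Put $Y_t=\exp(-\sum_if(a(t)X_i(t)))$, so that $\E Y_t\to\E e^{-\rho D}$. For an integer $u$, $\E[Y_t|\F_u]$ is a product over the fragments at time $u$ of factors at most one, and $a(t)/a(t-u)\to e^{vu}$. Passing to the limit in finite subproducts and using \eqref{eq:fixD}, we get
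$$
\limsup_{t\to\infty}\E[Y_t|\F_u]\le\prod_i\E\big[\exp(-\rho e^{-V_i(u)}D^{(i)})\big|\F_u\big]=\E[e^{-\rho D}|\F_u].
$$
The expectations converge, so $\E[Y_t|\F_u]\to\E[e^{-\rho D}|\F_u]$ in $L^1$. As $u$ is arbitrary, $\E[GY_t]\to\E[Ge^{-\rho D}]$ for every bounded $\F_\infty$-measurable $G$. Together with tightness, this proves the claim.
\end{proof}

\section{Coupling the LME recursion with the fragmentation}

We first compare one step of the recursion with the fragmentation over the time $h_k$. For $p>\frac12$ write $\delta(p)=\min(2p-1,\frac12)$.

\begin{lemma}\label{le:step}
For each $k$ there is a coupling of $X(h_k)$ and $Y_k=(1-s_k,s_k,0,\dots)$ such that, for all $p>\frac12$,
$$
\E\,d_p(X(h_k),Y_k)\le C_pk^{-1-\delta(p)}.
$$
\end{lemma}

\begin{proof}
Write $h=h_k$, $\delta=\delta(p)$ and $\gamma=\frac{1+\delta}2=\min(p,\frac34)$. The substitution $s=h^2u$ gives
\begin{equation}\label{eq:int}
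h\int s^\gamma\min(1,hs^{-1/2})\,\nu(ds)\le Ch^{1+\delta}.
\end{equation}
Consider the atoms in \eqref{eq:poisson} with $\tau_j\le h$. Let $(\tau_*,\xi_*)$ be the one with the largest $\xi_j$, and let $\Sigma=\sum_{j\neq*}\xi_j^\gamma$. Then $\xi_*$ has the law $he^{-h\bar\nu(s)}\nu(ds)$. By the Mecke formula and \eqref{eq:int},
$$
\E\Sigma=h\int s^\gamma(1-e^{-h\bar\nu(s)})\,\nu(ds)\le Ch^{1+\delta}.
$$

We compare $X(h)$ with $(1-\xi_*,\xi_*,0,\dots)$. Match $R(h)$ with $1-\xi_*$, match the largest descendant of the atom $*$ with $\xi_*$, and match all other fragments with zero. Both $(1-\xi_*)^p-R(h)^p$ and $1-R(\tau_*-)^p$ lie between $0$ and $\sum_{j\ne*}(1-(1-\xi_j)^p)\le C\Sigma$. The descendants of the atom $*$ thus contribute at most
$$
C\Sigma+\xi_*^p\,d_p\big(X^{(*)}(h-\tau_*),X(0)\big).
$$
The last term has mean $\caO(h^2)$, by \eqref{eq:short} and $\E\xi_*^p\le Ch$. The descendants of the other atoms contribute at most $C\E\sum_{j\ne*}\xi_j^p\le C\E\Sigma$ on average. The total is $\caO(h^{1+\delta})$.

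Now couple $\xi_*$ and $s_k$ maximally; this does not depend on $p$. On $\{\xi_*\ne s_k\}$ the distance between the two splits is at most $C(\xi_*^\gamma+s_k^\gamma)$. Its mean is therefore at most
$$
Ch\int s^\gamma|e^{-h\bar\nu(s)}-g_k(s)|\,\nu(ds)\le Ch^{1+\delta},
$$
by \eqref{eq:density} and \eqref{eq:int}.
\end{proof}

Let $T_k(p)=\E(s_k^p+(1-s_k)^p)>0$. The lemma gives $T_k(p)=e^{-h_kT(p)}+\caO(k^{-1-\delta(p)})$. Since $\E P_n(p)=\prod_{k<n}T_k(p)$,
\begin{equation}\label{eq:mean}
\lim_{n\to\infty}n^{bT(p)}\E P_n(p)\ \text{ exists in }(0,\infty).
\end{equation}

\vspace{0.3cm}

We next realize all the $m_n$ on an extension of the probability space of $X$. Fix $n$. For $1\le k<n$, call the time interval from $t_n-t_{k+1}$ to $t_n-t_k$ \emph{step $k$}. Thus step $n-1$ comes first and step $1$ comes last. A fragment present at the start of step $k$ breaks during this step into infinitely many pieces, whose ranked proportions are distributed as $X(h_k)$. This gives a tree with $n-1$ generations, in which every internal vertex has children indexed by $\N$ and carries an independent sequence of proportions. Using auxiliary randomness, we attach a second sequence to each such vertex. We do this so that the pairs are independent and those of step $k$ have the law of $(X(h_k),Y_k)$ in Lemma \ref{le:step}.

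For $1\le k\le n$, let $H_{n,k}$ be the family indexed by the leaves which is obtained by multiplying proportions along each branch, using the first sequences in steps $n-1,\dots,k$ and the second sequences in steps $k-1,\dots,1$. We use the same symbol for its ranked version. Then $H_{n,n}$ has the law of $m_n$, and \emph{from now on $m_n$ denotes $H_{n,n}$}. The family $H_{n,k}$ arises by breaking every fragment of $X(t_n-t_k)$ according to its own copy of $m_k$. These copies are independent of each other and of $\F_{t_n-t_k}$.

\begin{proposition}\label{pr:comp}
For $p>\frac12$, $0<\rho\le1$ and $1\le K\le n$,
$$
\E\,d_p(m_n,H_{n,K})^\rho\le C\sum_{k=K}^{n-1}\big(k^{-1-\delta(p)}e^{-t_kT(p)}\big)^\rho\;\E Z_{t_n-t_{k+1}}(p)^\rho .
$$
\end{proposition}

\begin{proof}
Corresponding entries of $H_{n,k}$ and $H_{n,k+1}$ have the form
\begin{equation}\label{eq:xyz}
xyz\quad\text{and}\quad xy'z .
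\end{equation}
Here $x$ is a fragment at time $t_n-t_{k+1}$, $y$ and $y'$ are corresponding entries of a coupled pair, and $z$ is an entry of an independent copy of $m_k$. By Lemma \ref{le:step},
$$
\E[d_p(H_{n,k},H_{n,k+1})|\F_{t_n-t_{k+1}}]\le CZ_{t_n-t_{k+1}}(p)\,k^{-1-\delta(p)}\,\E P_k(p).
$$
The claim follows from \eqref{eq:mean}, the conditional Jensen inequality and the subadditivity of $x\mapsto x^\rho$.
\end{proof}

\section{Convergence of $\Pi_n(q)$ for $\frac12<q<q_c$}

The convergence of the martingale $W_t(q)$ in this range is known \cite{ber03}. We recover it in the course of the proof.

\begin{theorem}\label{th:sub}
Let $\frac12<q<q_c$. Then $W_t(q)$ converges to a random variable $W(q)$ of mean one, and for every $1\le p<p^*(q)$ there is $\kappa>0$ such that
$$
\E|\Pi_n(q)-W(q)|^p\le Cn^{-\kappa}.
$$
In particular $\Pi_n(q)$ converges in law, and the limit depends on neither $b$ nor $\chi$.
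\end{theorem}

\begin{proof}
We drop $q$ from the notation. Take $K=\lceil\sqrt n\rceil$ and $t=t_n-t_K$, and let $w_i=e^{tT(q)}X_i(t)^q$. The sum of the $q$th powers of the entries of $H_{n,K}$, divided by its mean, is
$$
Q_n=\sum_iw_i\Pi_K^{(i)},
$$
where the $\Pi_K^{(i)}$ are independent copies of $\Pi_K$, independent of $\F_t$. Proposition \ref{pr:comp} with $\rho=1$, together with \eqref{eq:mean}, gives
\begin{equation}\label{eq:L1}
\E|\Pi_n-Q_n|\le CK^{-\delta(q)}.
\end{equation}
For fixed $u$ and large $n$ we have $\E[Q_n|\F_u]=W_u$, so $\E[\Pi_n|\F_u]\to W_u$ in $L^1$. By Fatou's lemma and Proposition \ref{pr:fkw}, the martingale $W_u$ is bounded in $L^p$ for each $1<p<p^*$. It therefore converges in $L^p$ to a limit $W$ of mean one. The branching property gives
\begin{equation}\label{eq:fixW}
W=\sum_iw_iW^{(i)},
\end{equation}
where the pairs $(\Pi_K^{(i)},W^{(i)})$ are i.i.d.\ and independent of $\F_t$.

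Choose $1<p<\min(2,p^*)$. The variables $\Pi_K^{(i)}-W^{(i)}$ are centered and bounded in $L^p$. The von Bahr--Esseen inequality \cite{vbe}, applied conditionally on $\F_t$, yields
$$
\E|Q_n-W|^p\le C\,\E\sum_iw_i^p=Ce^{-t(T(pq)-pT(q))}.
$$
Since $t\sim\frac b2\log n$, this and \eqref{eq:L1} prove the claim in $L^1$. The other exponents follow by interpolation, because $\Pi_n-W$ is bounded in $L^p$ for all $p<p^*$.
\end{proof}

\section{Convergence at $q=q_c$}

It was asked in \cite{fkw} whether $\Pi_n(q_c)$ has a non-trivial limit, or whether one should study its derivative in $q$. We show that $\Pi_n(q_c)$ tends to zero, and that the derivative and the renormalized variable have the same limit up to a constant.

\begin{theorem}\label{th:crit}
In probability as $n\to\infty$,
$$
\sqrt{b\log n}\;\Pi_n(q_c)\to\sqrt{\frac2{\pi|T''(q_c)|}}\,D,\qquad-\partial_q\Pi_n(q_c)\to D .
$$
\end{theorem}

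\begin{proof}
Let $c_n(q)=e^{qvt_n}\E P_n(q)$ and $c_n=c_n(q_c)$. By \eqref{eq:mean}, $c_n\to c_\infty\in(0,\infty)$. The function $y^{q_c}\log y$ is Lipschitz on $[0,1]$, so Lemma \ref{le:step} with $p=1$ gives $T_k'(q_c)/T_k(q_c)=-vh_k+\caO(k^{-3/2})$. Hence $c_n'(q_c)$ is bounded.

For an entry $x$ of $H_{n,k}$ put $V=-q_c(\log x+vt_n)$. Summing over the entries, define
$$
U_{n,k}=\Big(\sqrt{t_n}\sum e^{-V},\ \sum Ve^{-V}\Big)\in\R^2 .
$$
In particular
\begin{equation}\label{eq:Unn}
U_{n,n}=\big(\sqrt{t_n}\,c_n\Pi_n(q_c),\ -q_c\,\partial_q(c_n\Pi_n)(q_c)\big).
\end{equation}

\emph{Comparison of $U_{n,n}$ and $U_{n,K}$.} For an entry $xyz$ as in \eqref{eq:xyz}, write $V=V_x+V_y+V_z$, where the three terms are defined like $V$ with the times $t_n-t_{k+1}$, $h_k$ and $t_k$. The functions $y\mapsto e^{-V_y}$ and $y\mapsto V_ye^{-V_y}$ are Lipschitz on $[0,1]$, uniformly in $k$. Replacing $y$ by $y'$ therefore changes the contribution of this entry by at most
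$$
C|y-y'|\,\big(\sqrt{1+t_n}+|V_x|+|V_z|\big)e^{-V_x}e^{-V_z}.
$$
We have $\E\sum_ze^{-V_z}=c_k$ and $\E\sum_zV_ze^{-V_z}=-q_cc_k'(q_c)$. Since $V_z\ge-q_cvt_k$, this gives $\E\sum_z|V_z|e^{-V_z}\le C(1+t_k)$. Also $1+t_n\le(1+t_n-t_{k+1})(1+t_{k+1})$. By Lemma \ref{le:step},
$$
\E\big[|U_{n,k+1}-U_{n,k}|\,\big|\,\F_{t_n-t_{k+1}}\big]\le Ck^{-3/2}(1+t_{k+1})N_{t_n-t_{k+1}}.
$$
Since $\frac32r>\frac54$, Jensen's inequality and Lemma \ref{le:mom} give
\begin{equation}\label{eq:critcomp}
\sup_{n\ge K}\E|U_{n,n}-U_{n,K}|^r\le CK^{-1/4}.
\end{equation}

\emph{The limit for fixed $K$.} Let $\ell=\lfloor t_n-t_K\rfloor$ and $V_i=V_i(\ell)$. Grouping the entries of $H_{n,K}$ by their ancestors at time $\ell$, we get
$$
U_{n,K}=\Big(\sqrt{t_n}\sum_ie^{-V_i}J_i,\ \sum_ie^{-V_i}(V_iJ_i+J_i')\Big).
$$
The pairs $(J_i,J_i')$ are i.i.d.\ and independent of $\F_\ell$, and $\E J_i=c_K$. By conservation of mass they are bounded by a constant depending only on $K$. Thus $|\sum_ie^{-V_i}J_i'|\le C_KW_\ell(q_c)\to0$ in probability. The other two sums have conditional variance at most
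$$
C_K\sum_i(t_n+V_i^2)e^{-2V_i}.
$$
This tends to zero in probability by Theorem \ref{th:brw}(c) with $\beta=\frac32,2,\frac52$. By \eqref{eq:SH},
$$
U_{n,K}\to c_K\big(\sqrt{2/(\pi|T''(q_c)|)}\,D,\ q_cD\big)\quad\text{in probability}.
$$
By \eqref{eq:critcomp}, the same holds for $U_{n,n}$ with $c_\infty$ in place of $c_K$. The first coordinate of \eqref{eq:Unn} gives the first claim. In particular $c_n'(q_c)\Pi_n(q_c)\to0$, and the second coordinate gives the second claim.
\end{proof}

\section{The freezing transition for $q>q_c$}

Above $q_c$ the sum $P_n(q)$ is carried by the largest entries of $m_n$, so we prove convergence of the whole sequence. Let
$$
a_n=a(t_n)\sim n^{bv}(b\log n)^{3/(2q_c)},
$$
and let $L_\alpha$ be a subordinator independent of $X$ with $\E e^{-\lambda L_\alpha(t)}=e^{-t\lambda^\alpha}$.

\begin{theorem}\label{th:frozen}
There is an almost surely non-zero $q_c$-stable sequence $\Lambda$, independent of $\F_\infty$, such that for every $p>q_c$
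$$
a_nm_n\to D^{1/q_c}\Lambda\quad\text{in }\ell^p_\downarrow\text{ jointly with }X .
$$
Consequently there are constants $c(q)\in(0,\infty)$, $q_c<q\le\infty$, such that
$$
a_n^qP_n(q)\stackrel{d}{\to}L_{q_c/q}(c(q)D),\qquad q_c<q<\infty,
$$
and
$$
\Prob(a_nM_n\le x)\to\E\exp\big(-c(\infty)x^{-q_c}D\big),\qquad x>0 .
$$
\end{theorem}

\begin{proof}
It suffices to consider $p$ close to $q_c$. Since $q_cv=T(q_c)$, we may assume that $q_c<p<q_c/r$ and $b(pv-T(p))<\frac14$.

\emph{Comparison.} We have $a_n\le a(t_n-t_{k+1})a(t_{k+1})$, and by the choice of $p$,
$$
a(t_{k+1})^pe^{-t_kT(p)}\le Ck^{1/4}.
$$
Proposition \ref{pr:comp} with $\rho=r$ and Lemma \ref{le:mom} therefore give
\begin{equation}\label{eq:frcomp}
\sup_{n\ge K}\E\|a_nm_n-a_nH_{n,K}\|_p^{pr}\le C\sum_{k\ge K}k^{-5r/4}\le CK^{-1/8}.
\end{equation}

\emph{The limit for fixed $K$.} For $x\in\ell^p_\downarrow$, let $x\otimes m_K$ be the ranked sequence obtained by breaking each $x_i$ according to an independent copy of $m_K$. With the same copies, $\|x\otimes m_K-y\otimes m_K\|_p\le\|x-y\|_p$. Hence $\widetilde\Phi(x)=\E\Phi(x\otimes m_K)$ is bounded and continuous whenever $\Phi$ is. If $G$ is bounded and $\F_u$-measurable and $t_n-t_K\ge u$, then
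$$
\E[G\Phi(a_nH_{n,K})]=\E\big[G\widetilde\Phi(a_nX(t_n-t_K))\big].
$$
Since $a_n/a(t_n-t_K)\to K^{bv}$, Lemma \ref{le:ext} and approximation of a general $G$ in $L^1$ show that
$$
a_nH_{n,K}\to D^{1/q_c}\Lambda^K\ \text{ jointly with }X,\qquad\Lambda^K=K^{bv}\Lambda^0\otimes m_K .
$$
The sequence $\Lambda^K$ is $q_c$-stable and independent of $\F_\infty$.

\emph{The limit $K\to\infty$.} Equivalently, $D^{-1/q_c}a_nH_{n,K}\to\Lambda^K$ jointly with $X$. By \eqref{eq:frcomp}, the distance from $D^{-1/q_c}a_nH_{n,K}$ to $D^{-1/q_c}a_nm_n$ tends to zero in probability as $K\to\infty$, uniformly in $n\ge K$. The laws of $\Lambda^K$ thus form a Cauchy sequence for the Prokhorov metric on $\ell^p_\downarrow$. Let $\Lambda$ have the limiting law and be independent of $\F_\infty$. It is $q_c$-stable, because the ranked union is continuous. The same uniform approximation gives $D^{-1/q_c}a_nm_n\to\Lambda$ jointly with $X$.

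\emph{The limit is not zero.} Stability gives $\Prob(\Lambda=0)=\Prob(\Lambda=0)^2$. Suppose that this probability is one. Then $a_nM_n\to0$ in probability, and \eqref{eq:frcomp} with Fatou's lemma gives $\E(D^{1/q_c}\Lambda_1^K)^{pr}\le CK^{-1/8}$. Now $\Lambda_1^K$ is at least $K^{bv}\Lambda_1^0$ times an independent copy of $M_K$. It follows that
\begin{equation}\label{eq:contra}
\E(K^{bv}M_K)^{pr}\le CK^{-1/8}.
\end{equation}
On the other hand, $M_K^{q_2-q_1}\ge P_K(q_2)/P_K(q_1)$ for $1<q_1<q_2<q_c$. By Theorem \ref{th:sub} and \eqref{eq:mean}, with probability bounded away from zero,
$$
M_K\ge cK^{-b(T(q_2)-T(q_1))/(q_2-q_1)}.
$$
The difference quotient tends to $v$ as $q_1,q_2\to q_c$. So the left side of \eqref{eq:contra} is at least $c_\epsilon K^{-\epsilon}$ for every $\epsilon>0$, which is a contradiction.

\emph{The two limit laws.} By stability, the non-decreasing functions
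$$
\lambda\mapsto-\log\E\exp\Big(-\lambda^{q/q_c}\sum_i\Lambda_i^q\Big),\qquad\lambda\mapsto-\log\Prob(\lambda^{1/q_c}\Lambda_1\le1)
$$
are additive on $(0,\infty)$. They are finite for small $\lambda$ and not identically zero. Hence they equal $c(q)\lambda$ and $c(\infty)\lambda$ with constants in $(0,\infty)$. Conditioning on $D$ finishes the proof.
\end{proof}

\begin{remark}
The convergence in Theorems \ref{th:sub} and \ref{th:crit} is in probability, towards $\F_\infty$-measurable limits. Together with Theorem \ref{th:frozen}, this gives joint convergence in law for any finite set of indices in $(\frac12,\infty]$.
\end{remark}

\section{Fluctuations of $\Pi_n(q)$ for $0<q\le\frac12$}

In this range the integral \eqref{eq:T} diverges and the fragmentation plays no role. The recursion is self-averaging, and the fluctuations come from its last steps.

\begin{theorem}\label{th:small}
Let $0<q\le\frac12$ and $\alpha=1/(2q)$. Then $\Pi_n(q)\to1$ in $L^2$, and there are deterministic $A_n$ and $B_n$ such that $(\Pi_n(q)-A_n)/B_n$ converges in law. The limit is standard Gaussian if $q\le\frac14$, and stable with L\'evy measure $\alpha x^{-1-\alpha}\mathbf 1_{x>0}\,dx$ if $q>\frac14$. Moreover
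$$
B_n\asymp\begin{cases}n^{-q},&q<\frac14,\\ n^{-1/4}\sqrt{\log n},&q=\frac14,\\ n^{-2q(1-2q)},&\frac14<q<\frac12,\\ 1/\log n,&q=\frac12.\end{cases}
$$
\end{theorem}

\begin{proof}
Let $\zeta_k=s_k^q+(1-s_k)^q-1$. The function $s^q+(1-s)^q-1$ is increasing on $[0,\frac12]$, comparable to $s^q$, and equivalent to $s^q$ at zero. By \eqref{eq:density}, $\Prob(s_k>s)=h_k\bar\nu(s)+\caO(h_k^2/s)$ and $\Prob(s_k>s)\le Ch_ks^{-1/2}$. Hence
\begin{equation}\label{eq:tail}
\Prob(\zeta_k>x)\le\frac C{kx^\alpha},\qquad\Prob(\zeta_k>x)\sim\frac b{2kx^\alpha}\ \text{ as }x\to0,\ kx^\alpha\to\infty .
\end{equation}
Let $l_k=k^{2q}$ if $q<\frac12$ and $l_k=k/\log k$ if $q=\frac12$. Integrating \eqref{eq:tail} gives $\mu_k:=\E\zeta_k\asymp1/l_k$ and $\E\zeta_k^2=o(\mu_k)$. Also $\E s_k\le C/k$.

Put $\Delta_k=\Pi_k(q)-1$. We may realize the recursion as
\begin{equation}\label{eq:Delta}
(1+\mu_k)\Delta_{k+1}=(1-s_k)^q\Delta_k+s_k^q\Delta_k'+(\zeta_k-\mu_k),
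\end{equation}
where $\Delta_k'$ is a copy of $\Delta_k$ and all the $s_k$ and $\Delta_k'$ are independent. The three terms on the right are orthogonal. So $\gamma_k=\E\Delta_k^2$ satisfies
$$
(1+\mu_k)^2\gamma_{k+1}\le(1+C\E\zeta_k^2)\gamma_k+\E\zeta_k^2 .
$$
For large $k$ this gives $\gamma_{k+1}\le(1-\mu_k)\gamma_k+o(\mu_k)$. Since $\sum\mu_k=\infty$, we get $\gamma_k\to0$.

Let $n_0=\lceil n/2\rceil$. Below, $k$ ranges over $n_0\le k<n$. With $w_k=\prod_{j=k}^{n-1}(1+\mu_j)^{-1}$, iteration of \eqref{eq:Delta} gives
\begin{equation}\label{eq:expand}
\begin{split}
\Delta_n={}&\sum_kw_k(\zeta_k-\mu_k)+\sum_kw_ks_k^q\Delta_k'\\
&-\sum_kw_k(1-(1-s_k)^q)\Delta_k+w_{n_0}\Delta_{n_0}.
\end{split}
\end{equation}
We have $e^{-C(n-k)/l_n}\le w_k\le e^{-c(n-k)/l_n}$, so $\sum_kw_k^u\asymp l_n$ for every $u>0$. Set $\omega_n=(l_n/n)^{2q}$. By \eqref{eq:tail},
\begin{equation}\label{eq:sumtail}
\sum_k\Prob(w_k\zeta_k>x\omega_n)\le Cx^{-\alpha},\qquad x>0 .
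\end{equation}
In $L^1$, the third term of \eqref{eq:expand} is $o(l_n/n)$ and the fourth is $\caO(e^{-cn/l_n})$. Both are $o(\omega_n)$. Given all the $s_k$, the second term is centered with variance $o(1)\sum_k(w_k\zeta_k)^2$. It thus suffices to find $B_n\ge c\,\omega_n$ such that $B_n^{-2}\sum_k(w_k\zeta_k)^2$ is tight and $B_n^{-1}\sum_kw_k\zeta_k$ has the stated limit after centering.

\emph{The case $q>\frac14$.} Here $\alpha<2$. Define $B_n^\alpha=\sum_kbw_k^\alpha/(2k)$, so that $B_n\asymp\omega_n$, and let $\eta_k=w_k\zeta_k/B_n$. For fixed $x$ and $M$, the asymptotic formula in \eqref{eq:tail} applies to $\Prob(\eta_k>x)$ uniformly in $n-k\le Ml_n$. The other $k$ contribute $\caO(e^{-cM})$ in total. Hence
$$
\sum_k\Prob(\eta_k>x)\to x^{-\alpha},\qquad\max_k\Prob(\eta_k>x)\to0 .
$$
By \eqref{eq:sumtail}, $\sum_k\E[\eta_k^2\mathbf 1_{\eta_k\le x}]\le Cx^{2-\alpha}$ for all $x>0$. These are the classical conditions for convergence of the centered sum to the stated stable law \cite[\S25]{gk}. They also imply that $\sum_k\eta_k^2$ is tight.

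\emph{The case $q\le\frac14$.} Here $\alpha\ge2$. Let $\eta_k=\min(w_k\zeta_k,\omega_n)$ and $B_n^2=\sum_k\Var\eta_k$. Put $\beta_n=n^{-4q}$ if $q<\frac14$ and $\beta_n=n^{-1}\log n$ if $q=\frac14$. By \eqref{eq:tail}, $\E\eta_k^2\le Cw_k^2\beta_n$.

For a matching lower bound take $n-k\le l_n$, so that $w_k\asymp1$. A median $\bar\eta$ of $\eta_k$ is at most $Cn^{-2q}$. Moreover $\Prob(\eta_k>x)\ge c/(nx^\alpha)$ for $Mn^{-2q}\le x<\omega_n=n^{-2q+4q^2}$, if $M$ is a large constant. Thus $\Var\eta_k\ge\frac12\E(\eta_k-\bar\eta)_+^2\ge c\beta_n$. We conclude that
$$
B_n^2\asymp\sum_k\E\eta_k^2\asymp l_n\beta_n .
$$
This is the order stated in the theorem, and $B_n/\omega_n\to\infty$. Since $\eta_k\le\omega_n$, Lindeberg's theorem applies to $\sum_k\eta_k$. Finally \eqref{eq:sumtail} gives $\E\sum_k(w_k\zeta_k-\eta_k)\le C\omega_n=o(B_n)$. So the truncation affects neither the limit nor the tightness of the sum of squares.
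\end{proof}

\section{The stationary equation and the limiting random variables}

For $q<1$, the limit was characterized in \cite{fkw} by the equation
\begin{equation}\label{eq:stat}
T(q)\lambda\phi'(\lambda)+\int\big(\phi(\lambda s^q)\phi(\lambda(1-s)^q)-\phi(\lambda)\big)\nu(ds)=0
\end{equation}
for its Laplace transform. The uniqueness proof there uses all the moments. We give one which works up to $q_c$.

\begin{proposition}\label{pr:stat}
For $\frac12<q<q_c$, the function $\phi_W(\lambda)=\E e^{-\lambda W(q)}$ is the only solution of \eqref{eq:stat} among Laplace transforms of non-negative random variables of mean one.
\end{proposition}

\begin{proof}
Let $\phi$ be such a Laplace transform, and let $\mathcal A\phi$ be the left side of \eqref{eq:stat}. Define
$$
\mathcal T_t\phi(\lambda)=\E\prod_i\phi\big(\lambda e^{tT(q)}X_i(t)^q\big).
$$
This is a semigroup on the same class. It does not increase the distance $\sup_{\lambda>0}|\phi(\lambda)-\psi(\lambda)|/\lambda$, and it fixes $\phi_W$ by \eqref{eq:fixW}. As $t\to\infty$, the weights $e^{tT(q)}X_i(t)^q$ have sum tending to $W(q)$ and maximum tending to zero in probability, by the proof of Theorem \ref{th:sub}. Since $-\log\phi(\lambda)\sim\lambda$ at zero, $\mathcal T_t\phi\to\phi_W$ pointwise.

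Let $h=h_k$ and $\delta=\delta(q)$. As $|\phi'|\le1$, the integrand in \eqref{eq:stat} is $\caO(\lambda s^{\min(q,1)})$. Lemma \ref{le:step}, \eqref{eq:density} and \eqref{eq:int} give
$$
\E\prod_i\phi(\lambda X_i(h)^q)=\phi(\lambda)+h\big(\mathcal A\phi(\lambda)-T(q)\lambda\phi'(\lambda)\big)+\caO(\lambda h^{1+\delta}).
$$
Since $0\le\lambda\phi''(\lambda)\le1$, we also have $\phi(e^{-hT(q)}\lambda)=\phi(\lambda)-hT(q)\lambda\phi'(\lambda)+\caO(\lambda h^2)$. Subtracting,
$$
(\mathcal T_h\phi-\phi)(e^{-hT(q)}\lambda)=h\,\mathcal A\phi(\lambda)+\caO(\lambda h^{1+\delta}).
$$
Letting $k\to\infty$ shows that $\mathcal A\phi_W=0$. Conversely, if $\mathcal A\phi=0$, iteration gives $|\mathcal T_{Nh}\phi(\lambda)-\phi(\lambda)|\le CN\lambda h^{1+\delta}$. Taking $N=\lceil h^{-1-\delta/2}\rceil$ and $k\to\infty$ yields $\phi=\phi_W$.
\end{proof}

Parts (a) and (b) of the next theorem prove the conjectures of \cite[Section 8.3]{fkw}. The tail statement is only meaningful for $q>1$, where $p^*(q)<\infty$. Its proof is the size-biasing argument of Guivarc'h \cite{gui} and Liu \cite{liu}. The Laplace transform in part (c) is known as a self-similar solution of inelastic Maxwell models \cite{bmp,sla}, and its tail exponent $\frac32$ was predicted in \cite{em}.

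\begin{theorem}\label{th:props}
\leavevmode
\begin{itemize}
\item[(a)] The variables $W(q)$, $\frac12<q<q_c$, and $D$ are almost surely positive and have finite negative moments of all orders.
\item[(b)] For $1<q<q_c$, $\lim_{x\to\infty}x^{p^*(q)}\Prob(W(q)>x)$ exists in $(0,\infty)$. In particular the range of $p$ in Theorem \ref{th:sub} is optimal.
\item[(c)] $W(2)$ has the density $(2\pi)^{-1/2}x^{-5/2}e^{-1/(2x)}$ on $(0,\infty)$. That is, $1/W(2)$ is chi-squared with three degrees of freedom.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Write $W$ for $W(q)$, or for $D$ if $q=q_c$. In \eqref{eq:fixW} or \eqref{eq:fixD} at time one, keep only the largest descendant of each atom in \eqref{eq:poisson}. Since $R$ and $X_1^{(j)}$ are non-increasing, $W$ stochastically dominates
$$
e^{T(q)}R(1)^qS,\qquad S=\sum_{\tau_j\le1}\xi_j^qU_j,\qquad U_j=X_1^{(j)}(1)^qW^{(j)}.
$$
The $U_j$ are i.i.d., independent of the Poisson process, and not almost surely zero. For large $\lambda$,
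\begin{align*}
-\log\E e^{-\lambda S}&=\int\big(1-\E e^{-\lambda s^qU_1}\big)\nu(ds)\\
&\ge(1-\E e^{-U_1})\,\bar\nu(\lambda^{-1/q})\ge c\lambda^{1/(2q)}.
\end{align*}
So $S$ is positive and has all negative moments. The same is true of $R(1)$, and the Cauchy--Schwarz inequality gives the claim.

(b) Use \eqref{eq:fixW} with $t=1$, where $\sum_iw_i\le e^{T(q)}$ because $q>1$. Define the law of a pair $(A,B)$ by
$$
\E f(A,B)=\E\sum_iw_if\Big(w_i,\sum_{j\ne i}w_jW^{(j)}\Big).
$$
Let $W^*$ be independent of $(A,B)$ with the size-biased law of $W=W(q)$. Then \eqref{eq:fixW} gives $W^*\stackrel{d}{=}AW^*+B$. Put $\kappa=p^*(q)-1$. We have $\E A^\kappa=\E\sum_iw_i^{p^*}=1$ and $\E B^\kappa\le e^{T(q)}\E W^\kappa<\infty$. Also $A$ is bounded, and $\log A$ is non-arithmetic since $R(1)$ has no atoms.

Under these conditions the Kesten--Goldie theorem \cite[Theorem 4.1]{gol} states that $x^\kappa\Prob(W^*>x)$ has a finite limit $C_+$. As $W^*\ge0$, this limit is positive unless $B=c(1-A)$ almost surely for a constant $c$. That cannot happen, since $B>0$ and $A$ takes values on both sides of one. Hence
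$$
\Prob(W>x)=\E\big[(W^*)^{-1}\mathbf 1_{W^*>x}\big]\sim\frac{\kappa}{\kappa+1}\,C_+x^{-p^*(q)}.
$$

(c) Let $\phi$ be the Laplace transform of the stated density. Multiplying the density by $x$ gives the L\'evy density, so $\phi'(\lambda)=-e^{-\sqrt{2\lambda}}$. Thus the mean is one and $\phi(\lambda)=(1+\sqrt{2\lambda})e^{-\sqrt{2\lambda}}$. It follows that
$$
\phi(\lambda s^2)\phi(\lambda(1-s)^2)-\phi(\lambda)=2s(1-s)\lambda e^{-\sqrt{2\lambda}}.
$$
The $\nu$-integral of the right side is $-T(2)\lambda\phi'(\lambda)$. So $\phi$ solves \eqref{eq:stat}, and Proposition \ref{pr:stat} applies because $2<q_c$.
\end{proof}

\section{Discussion and open problems}

\subsection{The constants in the frozen phase}
The laws of $W(q)$ and $D$ are universal. In contrast, $\Lambda$ is a limit of sequences built from the first steps of the recursion, so we expect the constants $c(q)$ to depend on $b$ and $\chi$. We do not have a closed formula for them.

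\subsection{The critical window}
Our theorems concern a fixed index $q$. The crossover between the three regimes should take place for $|q-q_c|$ of order $(\log n)^{-1/2}$. Proposition \ref{pr:comp} could be combined with near-critical results for branching random walks to study it, but we have not done this.

\subsection{Connection to band matrices}
All the results above concern the recursion. They do not justify the approximations by which it is derived from the band matrix, and they describe the sizes of the components but not their positions. Theorem \ref{th:props}(c) does give an explicit prediction for the matrix: as its size tends to infinity and then $b\to0$, the ratio of the mean to the value of the usual inverse participation ratio should become chi-squared with three degrees of freedom.

\begin{thebibliography}{99}
\bibitem{aid} E. A\"id\'ekon: Convergence in law of the minimum of a branching random walk. Ann. Probab. {\bf 41} (2013), 1362--1426. arXiv:1101.1810.
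\bibitem{as} E. A\"id\'ekon and Z. Shi: The Seneta--Heyde scaling for the branching random walk. Ann. Probab. {\bf 42} (2014), 959--993.
\bibitem{vbe} B. von Bahr and C.-G. Esseen: Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$. Ann. Math. Statist. {\bf 36} (1965), 299--303.
\bibitem{bmp} A. Baldassarri, U. Marini Bettolo Marconi and A. Puglisi: Influence of correlations on the velocity statistics of scalar granular gases. Europhys. Lett. {\bf 58} (2002), 14--20.
\bibitem{brv} J. Barral, R. Rhodes and V. Vargas: Limiting laws of supercritical branching random walks. C. R. Math. Acad. Sci. Paris {\bf 350} (2012), 535--538.
\bibitem{bl} F. Bassetti and L. Ladelli: Self-similar solutions in one-dimensional kinetic models: a probabilistic view. Ann. Appl. Probab. {\bf 22} (2012), 1928--1961.
\bibitem{ber03} J. Bertoin: The asymptotic behavior of fragmentation processes. J. Eur. Math. Soc. {\bf 5} (2003), 395--416.
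\bibitem{ber} J. Bertoin: Random Fragmentation and Coagulation Processes. Cambridge University Press, 2006.
\bibitem{ber17} J. Bertoin: Markovian growth-fragmentation processes. Bernoulli {\bf 23} (2017), 1082--1101.
\bibitem{br} J. Bertoin and A. Rouault: Discretization methods for homogeneous fragmentations. J. London Math. Soc. {\bf 72} (2005), 91--109.
\bibitem{bk} J. D. Biggins and A. E. Kyprianou: Measure change in multitype branching. Adv. Appl. Probab. {\bf 36} (2004), 544--581.
\bibitem{bbm} K. Bogus, D. Buraczewski and A. Marynych: Self-similar solutions of kinetic-type equations: the boundary case. Stochastic Process. Appl. {\bf 130} (2020), 677--693.
\bibitem{bm} P. Boutaud and P. Maillard: A revisited proof of the Seneta--Heyde norming for branching random walks under optimal assumptions. Electron. J. Probab. {\bf 24} (2019). arXiv:1902.05330.
\bibitem{bkm} D. Buraczewski, K. Kolesko and M. Meiners: Self-similar solutions to kinetic-type evolution equations: beyond the boundary case. arXiv:1909.00459.
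\bibitem{dad} B. Dadoun: Asymptotics of self-similar growth-fragmentation processes. Electron. J. Probab. {\bf 22} (2017).
\bibitem{fg} Y. V. Fyodorov and O. Giraud: High values of disorder-generated multifractals and logarithmically correlated processes. Chaos Solitons Fractals {\bf 74} (2015), 15--26.
\bibitem{fkw} Y. V. Fyodorov, A. Kupiainen and C. Webb: Towards rigorous analysis of the Levitov--Mirlin--Evers recursion. Nonlinearity {\bf 29} (2016). arXiv:1509.01366.
\bibitem{gk} B. V. Gnedenko and A. N. Kolmogorov: Limit Distributions for Sums of Independent Random Variables. Addison-Wesley, 1954.
\bibitem{gol} C. M. Goldie: Implicit renewal theory and tails of solutions of random equations. Ann. Appl. Probab. {\bf 1} (1991), 126--166.
\bibitem{gui} Y. Guivarc'h: Sur une extension de la notion de loi semi-stable. Ann. Inst. H. Poincar\'e Probab. Statist. {\bf 26} (1990), 261--285.
\bibitem{klm} A. E. Kyprianou, F. Lane and P. M\"orters: The largest fragment of a homogeneous fragmentation process. arXiv:1603.07293.
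\bibitem{km} A. E. Kyprianou and T. Madaule: The Seneta--Heyde scaling for homogeneous fragmentations. arXiv:1507.01559.
\bibitem{lev1} L. S. Levitov: Delocalization of vibrational modes caused by electric dipole interaction. Phys. Rev. Lett. {\bf 64} (1990), 547.
\bibitem{lev2} L. S. Levitov: Critical Hamiltonians with long range hopping. Ann. Phys. (Leipzig) {\bf 8} (1999), 697--706.
\bibitem{liu} Q. Liu: On generalized multiplicative cascades. Stochastic Process. Appl. {\bf 86} (2000), 263--286.
\bibitem{mad} T. Madaule: Convergence in law for the branching random walk seen from its tip. J. Theoret. Probab. {\bf 30} (2017), 27--63. arXiv:1107.2543.
\bibitem{em} A. D. Mirlin and F. Evers: Multifractality and critical fluctuations at the Anderson transition. Phys. Rev. B {\bf 62} (2000), 7920.
\bibitem{sla} F. Slanina: Inelastically scattering particles and wealth distribution in an open economy. Phys. Rev. E {\bf 69} (2004), 046102.
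\end{thebibliography}

\end{document}
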